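\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}_\alpha}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{A maximal principle and endpoint counterexamples for the fractal Schr\"odinger convergence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Schr\"odinger waves with data in $H^s$ converge to their data $\cH^\alpha$-almost everywhere if and only if a weak-type maximal inequality holds for $\alpha$-dimensional measures. It follows that, in every dimension, the critical regularity of the fractal convergence problem is exactly the one dictated by weighted $L^2$ restriction estimates. We then remove the $\epsilon$-loss from the counterexamples of Eceizabarrena and Ponce-Vanegas, with sets of divergence of non-$\sigma$-finite measure. In $\R^6$, for $3<\alpha<9/2$, a congruence condition on the frequencies gives divergence at their exponent itself, and slightly above it.
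\end{abstract}

\maketitle

\section{Introduction}

Carleson's problem asks how regular $f$ must be for the free Schr\"odinger wave
\[
e^{it\Delta}f(x)=\int_{\R^n}\widehat f(\xi)\,e\big(x\cdot\xi+t|\xi|^2\big)\,d\xi,\qquad e(z)=e^{2\pi iz},
\]
to return to $f(x)$ as $t\to0^+$. This paper concerns the fractal form of the question, which goes back to \cite{SS,BBCR}. Given $0<\alpha\le n$, the task is to find
\[
s_c(\alpha)=\inf\big\{s\ge0 \;:\; \cH^\alpha(D(f))=0\ \text{ for all } f\in H^s(\R^n)\big\},
\]
where $D(f)$ is the set of points at which convergence fails.

For Lebesgue measure the answer is $s_c(n)=n/(2(n+1))$ \cite{Ca,DK,Bo,DGL,DZ}, and convergence at the endpoint has recently been announced for $n\ge2$ \cite{OAI}. For every $\alpha$ one has $s_c(\alpha)\ge(n-\alpha)/2$ \cite{Zu}, with equality when $\alpha\le n/2$ \cite{BBCR}.

When $n/2<\alpha<n$, positive results come from weighted estimates. Call $w:\R^{n+1}\to[0,1]$ an \emph{$\alpha$-dimensional weight} if $\int_{B(z,r)}w\le r^\alpha$ for all $z$ and all $r\ge1$. Let $\gamma(\alpha)$ be the infimum of the exponents $\gamma$ such that
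\begin{equation}\label{eq:weighted}
\|e^{it\Delta}f\|_{L^2(w)}\lesssim R^{\gamma}\|f\|_2
\end{equation}
whenever $R\ge2$, $\supp\widehat f\subset B(0,1)$, and $w$ is such a weight supported in $B(0,R)$. It is known that $s_c(\alpha)\le(n-\alpha)/2+\gamma(\alpha)$. Du and Zhang \cite{DZ} proved $\gamma(\alpha)\le\alpha/(2(n+1))$, and Zhao and Zhao \cite{ZZ} recently showed that $\gamma(\alpha)=(\alpha-1)/3$ when $n=2$.

Negative results have required two separate efforts, one for \eqref{eq:weighted} and another for convergence. After the work of Luc\`a and Rogers \cite{LR} and of Luc\`a and Ponce-Vanegas \cite{LP}, Eceizabarrena and Ponce-Vanegas \cite{EP} built sets of divergence that match Du's counterexamples \cite{Du} for \eqref{eq:weighted}. To write their bound in closed form, put
\begin{equation}\label{eq:sigma}
\sigma_d(\alpha)=\min\Big\{\frac{2\alpha-n}{d+2},\ 1-\frac{n+1-\alpha}{d+2},\ 1-\frac{n-\alpha}{d}\Big\},
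\qquad
s_*(\alpha)=\frac{n-\alpha}{2}+\frac12\max_{n/2\le d\le n-1}\sigma_d(\alpha),
\end{equation}
where $d$ is an integer. With $m=n-d-1$, the three entries of the minimum give their exponents $s_{3,m}$, $s_{4,m}$ and $s_{5,m}$. They prove that for each $s<s_*(\alpha)$ some $f\in H^s$ diverges on a set of dimension $\alpha$, and thus that $s_c(\alpha)\ge s_*(\alpha)$.

Our first result says that what they verified for Du's examples is true of every example.

\begin{thm}\label{thm:identity}
For all $n\ge1$ and $0<\alpha<n$,
\[
s_c(\alpha)=\frac{n-\alpha}{2}+\gamma(\alpha).
\]
\end{thm}

Behind it is a version of Stein's maximal principle \cite{St} for Hausdorff measure. The lack of such a principle is the reason given in \cite[Section 2.1]{EP} for constructing the set of divergence by hand. To state it we need some definitions.

Fix a nonnegative $\varphi\in C_c^\infty(B(0,1))$ of integral one. For dyadic $K\ge1$ let $\varphi_K=K^n\varphi(K\cdot)$ and $u_K(x,t)=\varphi_K*e^{it\Delta}f(x)$. We set $u=\lim_Ku_K$ wherever the limit exists. Then $x\notin D(f)$ means that $u(x,t)$ is defined for all small $t\ge0$ and tends to $u(x,0)$. We also consider the smaller set
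\[
D_\infty(f)=\Big\{x:\ u(x,t)\text{ is defined for all }t\in\Q\cap[0,1],\ \text{ and }\limsup_{t\to0^+,\ t\in\Q}|u(x,t)|=\infty\Big\}.
\]
A continuous function $a:[0,\infty)\to(0,\infty)$ is \emph{admissible} if $\log a(r)=o(\log r)$ as $r\to\infty$. The space $H^s_a$ is defined by
\[
\|f\|_{H^s_a}^2=\int_{\R^n}|\widehat f(\xi)|^2(1+|\xi|^2)^s\,a(|\xi|)\,d\xi .
\]
Finally, $\cM$ is the class of Borel measures $\mu$, supported in some ball of radius one, with $\mu(B(x,r))\le r^\alpha$ for all $x$ and $r>0$.

\begin{thm}\label{thm:principle}
Let $0<\alpha<n$ and $s>(n-\alpha)/2$, and let $a$ be admissible. Consider the inequality
\begin{equation}\label{eq:W}\tag{W}
\mu\Big(\Big\{x:\sup_{0\le t\le1}|e^{it\Delta}f(x)|>\lambda\Big\}\Big)\lesssim\lambda^{-2}\|f\|_{H^s_a}^2,
\qquad f\in\cS(\R^n),\quad\mu\in\cM,\quad\lambda>0.
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{eq:W} holds and $f\in H^s_a$, then $u_K(x,\cdot)$ converges uniformly on $[0,1]$ for $\cH^\alpha$-almost every $x$. In particular, $\cH^\alpha(D(f))=0$.
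\item[(ii)] If \eqref{eq:W} fails, there is $f\in H^s_a$ such that $D_\infty(f)$ has non-$\sigma$-finite $\cH^\alpha$-measure in every ball.
\end{enumerate}
\end{thm}

No regularity is lost in Theorem~\ref{thm:principle}, so it can be used at the endpoint. This gives the following strengthening of \cite[Theorem 1.1]{EP}.

\begin{thm}\label{thm:endpoint}
Let $n\ge2$ and $n/2<\alpha<n$, and let $a$ be admissible. Assume one of the following:
\begin{itemize}
\item $a(r)\to0$ as $r\to\infty$;
\item $n=6$, $3<\alpha<9/2$ and $a(r)=o(\log\log r)$.
\end{itemize}
Then there is $f\in H^{s_*(\alpha)}_a(\R^n)$ such that $D_\infty(f)$ has non-$\sigma$-finite $\cH^\alpha$-measure in every ball.
\end{thm}

In the second case we may take $a=1$, so there is divergence in $H^{s}(\R^6)$ at exactly $s=s_*(\alpha)=5/2-\alpha/3$. Hence, in that range, either $s_*$ is not the critical exponent, or convergence fails at the critical exponent, in contrast with \cite{OAI}.

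We do not increase the number $s_*(\alpha)$, and we do not decide whether $s_c=s_*$ when $n\ge3$. Theorem~\ref{thm:identity} turns this question into one about \eqref{eq:weighted} alone. Corollary~\ref{cor:lattice} shows that, for $n=3$, a positive answer would imply a sharp bound for lattice points near a parabola.

Several ingredients are borrowed. Random translations with random coefficients come from Stein \cite{St}, and the nested construction of Section~\ref{sec:size} is in the spirit of \cite{Fa,BV}. The lattice data are those of \cite{BBCRV,Du}, with the intermediate space trick of \cite{DKWZ}. Choosing a generic velocity is an idea of \cite{LR}, which we implement with Kaufman's energy argument \cite{Ka}. That the exponent of the maximal estimate is determined by the weighted problem, in its Fourier decay form, is a theorem of Harris quoted in \cite[Section 1.2]{ZZ}. As far as we know, Theorem~\ref{thm:principle}(ii), the resulting lower bound for $s_c$, and Theorem~\ref{thm:endpoint} are new.

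\subsection*{Outline of the paper}
\begin{itemize}
\item[] \emph{Section~\ref{sec:counter}:} Assuming only that \eqref{eq:W} fails, we build an initial datum.
\item[] \emph{Section~\ref{sec:size}:} We measure its set of divergence and prove Theorem~\ref{thm:principle}.
\item[] \emph{Section~\ref{sec:sobolev}:} We test \eqref{eq:W} on lattice data and prove Theorem~\ref{thm:endpoint}.
\item[] \emph{Section~\ref{sec:max}:} We identify the largest regularity that a counterexample can reach, which is Theorem~\ref{thm:identity}.
\end{itemize}

\subsection*{Notation}
\begin{itemize}
\item Constants implicit in $\lesssim$ and $\simeq$ may depend on $n,\alpha,s,a,\varphi$, and on the constant in \eqref{eq:W} when that inequality is assumed.
\item Dyadic cubes are half-open, and $\ell(P)$ is the side of $P$.
\item We abbreviate $\|f\|=\|f\|_{H^s_a}$. This norm is invariant under translations and under $e^{it\Delta}$.
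\item For $g\in\cS$ we write $M_\tau g=\sup_{0\le t\le\tau}|e^{it\Delta}g|$. By continuity, the supremum may be taken over $\Q\cap(0,\tau)$, and the sets $\{M_\tau g>\lambda\}$ are open.
\item A measure supported in a ball of radius $O(1)$, with $\mu(B(x,r))\lesssim r^\alpha$, is a sum of $O(1)$ members of $\cM$. We use this without comment.
\end{itemize}

\section{Counterexample}\label{sec:counter}

In this section $\alpha$, $s$ and $a$ are as in Theorem~\ref{thm:principle}, and \eqref{eq:W} is assumed to fail.

\subsection{A preliminary initial datum}

A datum that violates \eqref{eq:W} may be large only on a very small set. We first spread that set, so that it has $\alpha$-dimensional size comparable to $r^\alpha$ inside prescribed cubes of side $r$.

\begin{prop}\label{prop:block}
Let $\cQ$ be a finite family of dyadic cubes of side $r\le1$, and let $0<\tau\le1$ and $\eta,L>0$. There exist $g\in\cS$ with $\|g\|\le\eta$ and, for each $Q\in\cQ$, a probability measure $\nu_Q$ with compact support in $Q\cap\{M_\tau g>L\}$, such that
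\begin{equation}\label{eq:block}
\nu_Q(P)\le C_0\big(\ell(P)/r\big)^\alpha\qquad\text{for all dyadic }P\subset Q.
\end{equation}
The constant $C_0$ depends only on $n$ and $\alpha$.
\end{prop}

\begin{proof}
Let $\epsilon>0$ be a number to be chosen at the end.

\emph{Step 1: localization.} There are $f\in\cS$ and $\mu\in\cM$, of total mass $\kappa>0$, such that
\begin{equation}\label{eq:seed}
\|f\|^2\le\epsilon\kappa\qquad\text{and}\qquad \mu\text{ is concentrated on }[0,r/2)^n\cap\{M_\tau f>1\}.
\end{equation}
Indeed, for any $A>0$ the failure of \eqref{eq:W} gives $f_0\in\cS$ and $\mu_0\in\cM$ with $\mu_0(\{M_1f_0>1\})>A\|f_0\|^2$. Cover $[0,1]$ by $O(\tau^{-1})$ intervals of length $\tau$, and $\supp\mu_0$ by $O(r^{-n})$ cubes of side $r/2$. For some $t_0$ and $x_0$, the set
\[
E=\{x\in x_0+[0,r/2)^n:\ M_\tau(e^{it_0\Delta}f_0)(x)>1\}
\]
satisfies $\mu_0(E)\gtrsim\tau r^nA\|f_0\|^2$. Take $A$ large, and translate $e^{it_0\Delta}f_0$ and $\mu_0|_E$ by $-x_0$. This gives \eqref{eq:seed}.

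\emph{Step 2: random translations.} Since $\kappa\lesssim r^\alpha$, the integer $J=\lceil r^\alpha/\kappa\rceil$ satisfies $r^\alpha\le J\kappa\lesssim r^\alpha$. Let $y_1,\dots,y_J$ be independent and uniformly distributed in $[0,r/2)^n$. Let $\mu_j$ be the translate of $\mu$ by $y_j$, which is concentrated on $[0,r)^n$. Denoting by $P_\rho(x)$ the dyadic cube of side $\rho$ that contains $x$, we measure the interference of the other translates with $\mu_j$ by
\[
\Theta_j(x)=\sum_{\rho\le r,\ \rho\text{ dyadic}}\rho^{-\alpha}\sum_{i\ne j}\mu_i(P_\rho(x)).
\]
By Fubini's theorem, $\E\,\mu_i(P)\le\kappa\,(2\ell(P)/r)^n$ for every cube $P$. Using independence and $\alpha<n$, we obtain
\[
\E\int\Theta_j\,d\mu_j\le\kappa\cdot J\kappa\,(2/r)^n\sum_{\rho\le r}\rho^{n-\alpha}\le C_1\kappa,
\]
with $C_1=C_1(n,\alpha)$. Fix $y_1,\dots,y_J$ so that $\sum_j\int\Theta_j\,d\mu_j\le C_1J\kappa$, and set
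\[
\nu=\sum_j\mu_j|_{\{\Theta_j\le2C_1\}}.
\]
By Markov's inequality, $\nu$ has mass at least $J\kappa/2\ge r^\alpha/2$. If $P\subset[0,r)^n$ is dyadic and $\nu(P)>0$, then $\Theta_j(x)\le 2C_1$ for some $j$ and some $x\in P$. Hence
\[
\nu(P)\le\mu_j(P)+2C_1\ell(P)^\alpha\lesssim\ell(P)^\alpha .
\]
For $Q=c_Q+[0,r)^n\in\cQ$, let $\nu'_Q$ be the translate of $\nu$ by $c_Q$, normalized to have mass one. It satisfies \eqref{eq:block}.

\emph{Step 3: random coefficients.} Let $G_{Q,j}$ be independent standard complex Gaussians, and define
\[
g=\Lambda\sum_{Q\in\cQ}\sum_{j=1}^JG_{Q,j}\,f(\cdot-c_Q-y_j),\qquad\Lambda^2=8L^2\,\#\cQ .
\]
By \eqref{eq:seed}, for $\nu_Q'$-almost every $x$ there are $j$ and $t\in[0,\tau]$ with $|e^{it\Delta}f(x-c_Q-y_j)|>1$. For this $t$, the value $e^{it\Delta}g(x)$ is a complex Gaussian of variance at least $\Lambda^2$. So its modulus is at most $L$ with probability at most $L^2/\Lambda^2$. Therefore
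\[
\E\sum_{Q\in\cQ}\nu_Q'(\{M_\tau g\le L\})\le\frac18,
\qquad
\E\|g\|^2=\Lambda^2\,\#\cQ\,J\,\|f\|^2\lesssim\Lambda^2\,\#\cQ\,\epsilon .
\]
With positive probability, the first random variable is at most $1/2$ and the second is at most twice its mean. Since $\Lambda$ does not depend on $\epsilon$, we get $\|g\|\le\eta$ by taking $\epsilon$ small. Finally, restrict each $\nu_Q'$ to a compact subset of $Q\cap\{M_\tau g>L\}$ of measure at least $1/4$, and normalize.
\end{proof}

\subsection{Construction of the counterexample}\label{sec:construction}

Set $F_0=0$ and $\delta_0=1$. At stage $k\ge1$ we construct a function $F_k\in\cS$, a finite set of times $T_k$, and two dyadic numbers $\delta_k\le r_k$.

First choose $r_k<\delta_{k-1}$ so that
\begin{equation}\label{eq:rk}
\delta_{k-1}^{-n}\,r_k^{n-\alpha}\le1/k .
\end{equation}
Let $\cQ_k$ be the family of dyadic cubes of side $r_k$ in $[-k,k)^n$. Apply Proposition~\ref{prop:block} to $\cQ_k$ with
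\[
\tau=\frac1k,\qquad L=k+\|\widehat{F_{k-1}}\|_1,\qquad\eta=2^{-k}\Big(1+\sum_{j<k}\#T_j\Big)^{-1}.
\]
Call the resulting function $g_k$, and put $F_k=F_{k-1}+g_k$. Then $M_{1/k}F_k>k$ on the supports of the measures $\nu_Q$, $Q\in\cQ_k$. By compactness, there is a finite set $T_k\subset\Q\cap(0,1/k)$ such that these supports lie in the open set
\begin{equation}\label{eq:Uk}
U_k=\Big\{x:\ \max_{t\in T_k}|e^{it\Delta}F_k(x)|>k\Big\}.
\end{equation}

Next choose $\delta_k\le r_k$ so small that every dyadic cube of side $\delta_k$ meeting these supports has its closure in $U_k$. We redistribute the mass that $\nu_Q$ gives to each such cube uniformly over that cube, and keep the name $\nu_Q$. The support is still in $U_k$, and \eqref{eq:block} still holds because $\alpha<n$. This completes stage $k$.

The counterexample is $F=\sum_kg_k$. By the choice of $\eta$, it belongs to $H^s_a$ and
\begin{equation}\label{eq:tail}
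\#T_k\cdot\|F-F_k\|\le2^{-k},\qquad k\ge1 .
\end{equation}

\section{Size of the set of divergence}\label{sec:size}

Both parts of Theorem~\ref{thm:principle} use the next lemma, which passes from Schwartz data to general data.

\begin{lem}\label{lem:reg}
Let $I\subset[0,1]$, and suppose that $\int\sup_{t\in I}|e^{it\Delta}g|\,d\mu\le A\|g\|$ for all $g\in\cS$ and $\mu\in\cM$. Then, for all $f\in H^s_a$ and $\mu\in\cM$,
\begin{equation}\label{eq:reg}
\int\sup_K\sup_{t\in I}|u_K(x,t)|\,d\mu(x)\lesssim A\|f\|,
\end{equation}
and $u_K(x,\cdot)$ converges uniformly on $I$ for $\mu$-almost every $x$.
\end{lem}

\begin{proof}
By monotone convergence, we may restrict $K$ to a finite set in \eqref{eq:reg}. Each $u_K$ depends continuously on $f\in L^2$ in the uniform norm, so we may also assume $f\in\cS$. Put $h=\sup_{t\in I}|e^{it\Delta}f|$, and let $K(x)$ be a Borel choice of $K$ that maximizes $\varphi_K*h(x)$. The left side of \eqref{eq:reg} is at most $\int h\,d\widetilde\mu$, where $\widetilde\mu$ has density $y\mapsto\int\varphi_{K(x)}(x-y)\,d\mu(x)$. This measure is supported in a ball of radius two, and
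\[
\widetilde\mu(B(y,r))\lesssim\mu(B(y,2r))+\sum_{K<1/r}(Kr)^n\mu(B(y,2/K))\lesssim r^\alpha,
\]
because $\alpha<n$. The hypothesis now gives \eqref{eq:reg}.

For Schwartz data, $u_K$ converges uniformly. Hence we may subtract any $g\in\cS$ from $f$ without changing $\limsup_{K,K'}\sup_{t\in I}|u_K-u_{K'}|$. By \eqref{eq:reg}, the $\mu$-integral of this quantity is $\lesssim A\|f-g\|$, so it vanishes.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:principle}(i)]
Measures in $\cM$ have mass at most one, so integrating \eqref{eq:W} in $\lambda$ gives the hypothesis of Lemma~\ref{lem:reg} with $I=[0,1]$. Thus the Borel set on which uniform convergence fails is null for every $\mu\in\cM$. By Frostman's lemma \cite[Theorem 8.8]{Ma}, a Borel set of positive $\cH^\alpha$-measure supports a nonzero member of $\cM$. So our set is $\cH^\alpha$-null. Outside it, $u(x,\cdot)$ is a uniform limit of continuous functions.
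\end{proof}

\subsection{Lower bound}

We keep the notation of Subsection~\ref{sec:construction}.

\begin{prop}\label{prop:measure}
For every ball $B$ there are $k_0$ and a probability measure $\mu$, with compact support in $B\cap\bigcap_{k\ge k_0}U_k$, such that
\begin{equation}\label{eq:little}
\sup_x\mu(B(x,\rho))=o(\rho^\alpha)\qquad\text{as }\rho\to0 .
\end{equation}
\end{prop}

\begin{proof}
Choose $k_0$ and $Q_0\in\cQ_{k_0}$ with $\overline{Q_0}\subset B$, and define
\[
\mu_{k_0}=\nu_{Q_0},\qquad\mu_k=\sum_{Q\in\cQ_k}\mu_{k-1}(Q)\,\nu_Q\quad\text{for }k>k_0 .
\]
Each $\mu_k$ is a probability measure, uniform on every dyadic cube of side $\delta_k$. Since $r_k<\delta_{k-1}$, it follows that
\[
\supp\mu_k\subset U_k\cap\supp\mu_{k-1}\qquad\text{and}\qquad\mu_{k-1}(Q)\le\delta_{k-1}^{-n}r_k^n\quad\text{for }Q\in\cQ_k .
\]
The stages after $k$ do not change the mass of dyadic cubes of side at least $r_{k+1}$. So if $P$ is dyadic, $r_{k+1}\le\ell(P)\le r_k$ and $k'\ge k>k_0$, then \eqref{eq:block} and \eqref{eq:rk} give
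\[
\mu_{k'}(P)=\mu_k(P)\le\delta_{k-1}^{-n}r_k^n\cdot C_0\big(\ell(P)/r_k\big)^\alpha\le\frac{C_0}{k}\,\ell(P)^\alpha .
\]
Let $\mu$ be a weak limit point of the sequence $\mu_k$. It is supported in the intersection of the decreasing compact sets $\supp\mu_k$. An open ball meets $O(1)$ dyadic cubes of comparable side, so \eqref{eq:little} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:principle}(ii)]
Suppose that $\widehat g$ is supported in $B(0,R)$, with $R\ge1$. Then $g=g*\Phi_R$ for a fixed Schwartz function $\Phi$, where $\Phi_R=R^n\Phi(R\cdot)$. Thus $|g|^2\lesssim|g|^2*|\Phi_R|$, and $\|g\|_{L^2(\mu)}^2\lesssim R^{n-\alpha}\|g\|_2^2$ for all $\mu\in\cM$. Since $s>(n-\alpha)/2$ and $a$ is admissible, summing over dyadic frequencies gives $\int|g|\,d\mu\lesssim\|g\|$ for all $g\in\cS$. Hence Lemma~\ref{lem:reg} applies to every singleton $I=\{t\}$, with a constant independent of $t$.

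Now let $u$ be the solution with datum $F$, and let $\mu$ be as in Proposition~\ref{prop:measure}. By the lemma, for $\mu$-almost every $x$ the value $u(x,t)$ is defined at all rational $t\in[0,1]$. Applying \eqref{eq:reg} to $F-F_k$ and using \eqref{eq:tail}, we get
\[
\int\sum_k\sum_{t\in T_k}\big|u(x,t)-e^{it\Delta}F_k(x)\big|\,d\mu(x)\lesssim_\mu\sum_k2^{-k}<\infty .
\]
Together with \eqref{eq:Uk}, this shows that $\max_{t\in T_k}|u(x,t)|\ge k-o(1)$ for $\mu$-almost every $x$. Since $T_k\subset\Q\cap(0,1/k)$, the measure $\mu$ is concentrated on $B\cap D_\infty(F)$. By \eqref{eq:little}, $\mu$ vanishes on every set of finite $\cH^\alpha$-measure. Therefore $B\cap D_\infty(F)$ is not a countable union of such sets.
\end{proof}

\section{Sobolev Regularity}\label{sec:sobolev}

By Theorem~\ref{thm:principle}, we only have to contradict \eqref{eq:W}, and for that one frequency at a time is enough.

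\subsection{From weights to measures}

We project space-time weights along a moving frame. Let $\Omega=B(3e_n,1)\subset\R^n$, and for $\omega\in\Omega$ write $\pi_\omega(x,t)=x-2t\omega$. Put
\[
a^*(R)=\sup\{a(r):R\le r\le(4+\sqrt n)R\}.
\]

\begin{lem}\label{lem:proj}
Assume \eqref{eq:W}, with $s\ge0$. Let $R\ge2$, and let $w$ be an $\alpha$-dimensional weight supported in $B(0,R)$. Let $R_0\ge1$ be such that
\begin{equation}\label{eq:sep}
|z-z'|\le8|\pi_\omega(z-z')|\qquad\text{whenever }\ z,z'\in\supp w,\quad|z-z'|>R_0,\quad\omega\in\Omega,
\end{equation}
and put
\[
\mathcal E=1+\sup_z\int_{B(z,R_0)}|z-z'|^{-\alpha}w(z')\,dz' .
\]
Then, for all $\lambda>0$ and all $f\in\cS$ with $\supp\widehat f\subset[-1,1]^n$,
\[
\lambda^2\int_{\{|e^{it\Delta}f(x)|>\lambda\}}w\,dx\,dt\lesssim\mathcal E\,R^{2s-n+\alpha}\,a^*(R)\,\|f\|_2^2 .
\]
\end{lem}

\begin{proof}
We may assume that $w$ vanishes outside the level set. Write $m=\int w$. For $\zeta=(x,t)\ne0$ we have
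\[
\int_\Omega|\pi_\omega\zeta|^{-\alpha}\,d\omega\lesssim|\zeta|^{-\alpha}.
\]
Indeed, if $|x|\ge16|t|$ then $|\pi_\omega\zeta|\ge|x|/2$. Otherwise $|t|\simeq|\zeta|$, and the integral is $\lesssim|t|^{-\alpha}$ because $\alpha<n$. Consequently, the average over $\omega\in\Omega$ of
\[
\Theta_\omega(z)=\int_{B(z,R_0)}|\pi_\omega(z-z')|^{-\alpha}w(z')\,dz'
\]
is $\lesssim\mathcal E$ for each $z$. By Fubini's theorem and Markov's inequality, there are $\omega\in\Omega$ and $G\subset\supp w$ such that $\int_Gw\ge m/2$ and $\Theta_\omega\lesssim\mathcal E$ on $G$.

Let $\nu$ be the image of $\mathbf 1_Gw$ under $\pi_\omega$. For $z\in G$ and $\rho>0$, condition \eqref{eq:sep} gives
\[
\nu\big(B(\pi_\omega z,\rho)\big)\le\rho^\alpha\Theta_\omega(z)+\int_{B(z,8\rho)}w\lesssim\mathcal E\rho^\alpha,
\]
where for $8\rho<1$ we used $w\le1$. Every ball of positive $\nu$-measure lies in a ball of this form with twice the radius. So the measure $\mu(A)=\mathcal E^{-1}R^{-\alpha}\nu(RA)$ satisfies $\mu(B(y,\rho))\lesssim\rho^\alpha$. It is supported in a ball of radius $O(1)$, and its mass is at least $\mathcal E^{-1}R^{-\alpha}m/2$.

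Now let $g(y)=e(R\omega\cdot y)f(Ry)$. Galilean invariance and scaling give
\[
\big|e^{i(t/R^2)\Delta}g\big(\pi_\omega(x,t)/R\big)\big|=|e^{it\Delta}f(x)| .
\]
Hence $\sup_{|t|\le1/R}|e^{it\Delta}g|>\lambda$ holds $\mu$-almost everywhere. Moreover, $\widehat g$ is supported in $R\le|\xi|\le(4+\sqrt n)R$, so $\|g\|^2\lesssim R^{2s-n}a^*(R)\|f\|_2^2$. The lemma follows by applying \eqref{eq:W} to $e^{-i\Delta/2}g$.
\end{proof}

\subsection{Lattice data with a congruence condition}

Let $n/2<\alpha<n$, and let $d$ be an integer with $n/2\le d\le n-1$. We split $x=(x',x'')\in\R^d\times\R^{n-d}$. For an integer $q\ge1$, define
\[
\varrho(q)=q^{1-d}\,\#\{\ell\in(\Z/q\Z)^d:\ |\ell|^2\equiv-1\pmod q\}.
\]
In particular, $\varrho(1)=1$.

\begin{prop}\label{prop:lattice}
Assume \eqref{eq:W}, with $s\ge0$. Let $N$ be a positive multiple of $q$, and let $R\ge\max\{2,N^2\}$ satisfy
\begin{equation}\label{eq:cond}
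R^{(n-\alpha)/2}\le N^d,\qquad qR^{(n+1-\alpha)/2}\le N^{d+2},\qquad qR^{(n+d+2)/2-\alpha}\le N^{d+2}.
\end{equation}
Then, with a constant independent of $q$, $N$ and $R$,
\[
\varrho(q)\,R/N^2\lesssim R^{2s-n+\alpha}\,a^*(R).
\]
\end{prop}

\begin{proof}
\emph{The datum.} Let $\mathcal L$ be the set of $\ell\in\{0,\dots,N-1\}^d$ with $|\ell|^2\equiv-1\pmod q$, so that $\#\mathcal L=\varrho(q)N^d/q$. We may assume that $\mathcal L$ is nonempty. Set
\[
\Sigma=\bigcup_{\ell\in\mathcal L}\Big(\frac{\ell}{N}+\Big[0,\frac1R\Big]^d\Big)\times[0,R^{-1/2}]^{n-d},
\]
and choose $f\in\cS$ with $0\le\widehat f\le\mathbf 1_\Sigma$ and $\int\widehat f\ge|\Sigma|/2$. For a small constant $c=c(n)$, let $X$ be the set of $(x,t)$ such that
\[
\operatorname{dist}(x',N\Z^d)\le c,\qquad\operatorname{dist}\Big(t,\frac{N^2}{q}\Z\Big)\le c,\qquad|x'|,|t|\le cR,\qquad|x''|\le cR^{1/2}.
\]
Suppose that $(x,t)\in X$, with $x'=Nk+O(c)$ and $t=jN^2/q+O(c)$. If $\xi$ lies in the box of $\Sigma$ indexed by $\ell$, then
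\[
x\cdot\xi+t|\xi|^2=k\cdot\ell+\frac{j|\ell|^2}{q}+O(c)\ \in\ -\frac jq+\Z+O(c).
\]
Modulo one, the phase is therefore almost independent of $\xi$, and $|e^{it\Delta}f(x)|>|\Sigma|/5$ on $X$. We also have $\|f\|_2^2\le|\Sigma|$ and
\begin{equation}\label{eq:gain}
|\Sigma|\,|X|\simeq\frac{\varrho(q)N^d}{q\,R^{d+(n-d)/2}}\cdot\Big(\frac RN\Big)^d\,\frac{qR}{N^2}\,R^{(n-d)/2}=\varrho(q)\frac R{N^2}.
\end{equation}

\emph{The weight.} For $r\ge1$, let $W(r)=\sup_z|X\cap B(z,r)|$. Counting lattice points gives
\[
W(r)\lesssim(1+r/N)^d\,(1+qr/N^2)\,\min\{r,R^{1/2}\}^{n-d}.
\]
Since $q\le N$, for $1\le r\le R^{1/2}$ this implies
\[
r^{-\alpha}W(r)\lesssim r^{n-d-\alpha}+r^{n-\alpha}N^{-d}+q\,r^{n+1-\alpha}N^{-d-2}.
\]
The first exponent of $r$ is negative, because $d\ge n/2>n-\alpha$. The other two are positive, and the corresponding terms are at most one at $r=R^{1/2}$ by \eqref{eq:cond}. Summing geometric series, we find
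\begin{equation}\label{eq:sum}
\sum_{1\le r\le R^{1/2},\ r\text{ dyadic}}r^{-\alpha}W(r)\lesssim1 .
\end{equation}
For $R^{1/2}\le r\le R$ we have instead
\[
r^{-\alpha}W(r)\lesssim R^{(n-d)/2}\big(r^{d-\alpha}N^{-d}+q\,r^{d+1-\alpha}N^{-d-2}\big).
\]
Both terms are monotone in $r$, and both are at most one at $r=R^{1/2}$. At $r=R$, the second is at most one by \eqref{eq:cond}, and the first is no larger because $N^2\le R$. Hence $w=c'\mathbf 1_X$ is an $\alpha$-dimensional weight for some $c'\simeq1$.

\emph{The projection.} Let $\zeta=(x,t)\in X-X$ and $\omega\in\Omega$. Since $|x_n|\le R^{1/2}$, $\omega_n\ge2$ and $|\omega|\le4$, we have
\[
4|t|\le|\pi_\omega\zeta|+R^{1/2}\qquad\text{and}\qquad|x|\le|\pi_\omega\zeta|+8|t| .
\]
Thus $|\zeta|\le4|\pi_\omega\zeta|+3R^{1/2}$, and \eqref{eq:sep} holds with $R_0=6R^{1/2}$. For this $R_0$, the bound \eqref{eq:sum} gives $\mathcal E\lesssim1$. Lemma~\ref{lem:proj} with $\lambda=|\Sigma|/5$ yields $|\Sigma||X|\lesssim R^{2s-n+\alpha}a^*(R)$, and \eqref{eq:gain} concludes the proof.
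\end{proof}

\subsection{Proof of Theorem~\ref{thm:endpoint}}

Let $s=s_*(\alpha)$ and $\sigma=2s-n+\alpha$. By \eqref{eq:sigma} we have $0<\sigma<1$, so $s>(n-\alpha)/2$ and Theorem~\ref{thm:principle} applies. Suppose, for a contradiction, that \eqref{eq:W} holds. We take $R=N^{2/(1-\sigma)}$, so that $R/N^2=R^\sigma$. Whenever \eqref{eq:cond} is satisfied, Proposition~\ref{prop:lattice} gives
\begin{equation}\label{eq:contra}
\varrho(q)\lesssim a^*(R).
\end{equation}

\begin{itemize}
\item \emph{The case $a\to0$.} Choose $d$ with $\sigma_d(\alpha)=\sigma$, and let $q=1$. The conditions \eqref{eq:cond} become
\[
n-\alpha\le d(1-\sigma),\qquad n+1-\alpha\le(d+2)(1-\sigma),\qquad(d+2)\sigma\le2\alpha-n,
\]
and they hold by the definition of $\sigma_d$. Then \eqref{eq:contra} reads $1\lesssim a^*(R)$, which is false for large $N$.

\item \emph{The case $n=6$, $3<\alpha<9/2$.} In this range \eqref{eq:sigma} gives $\sigma_3=\sigma_4=(\alpha-3)/3>\sigma_5$. We take $d=3$, so that $N=R^{(6-\alpha)/6}$. The first condition in \eqref{eq:cond} is an equality, and the other two leave room for a modulus:
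\[
q\le R^{(9-2\alpha)/6}\qquad\text{and}\qquad q\le R^{(\alpha-3)/6}.
\]
Let $q$ be the product of the odd primes up to $P$, and let $N=q^b$. If the integer $b$ is large enough in terms of $\alpha$, these conditions hold for every $P$.

It remains to compute $\varrho(q)$. For an odd prime $p$, let $\chi$ be the Legendre symbol and $G=\sum_{j\bmod p}\chi(j)e(j/p)$, so that $G^4=p^2$. For $j\ne0$ we have $\sum_{y\bmod p}e(jy^2/p)=\chi(j)G$. The number of solutions of $\ell_1^2+\ell_2^2+\ell_3^2+1\equiv0\pmod p$ is thus
\[
p^2+\frac1p\sum_{j\ne0}e(j/p)\,\chi(j)G^3=p^2+\frac{G^4}{p}=p^2+p .
\]
By the Chinese remainder theorem and the estimates of Mertens and Chebyshev,
\[
\varrho(q)=\prod_{2<p\le P}\Big(1+\frac1p\Big)\gtrsim\log P\gtrsim\log\log R .
\]
As $P\to\infty$, this contradicts \eqref{eq:contra}.
\end{itemize}
In both cases \eqref{eq:W} fails, and Theorem~\ref{thm:principle}(ii) provides the datum. \qed

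\section{Maximum Regularity}\label{sec:max}

In this section $a=1$ and $\gamma=\gamma(\alpha)$. Note that $\gamma\ge0$.

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
\emph{Lower bound.} Let $s>s_c(\alpha)$. Then $s>(n-\alpha)/2$ by \cite{Zu}, and \eqref{eq:W} holds by Theorem~\ref{thm:principle}(ii). Let $w$ and $f$ be as in \eqref{eq:weighted}. We may assume that $f\in\cS$ and $\|f\|_2=1$.

Apply Lemma~\ref{lem:proj} with $R_0=2R$. Then \eqref{eq:sep} is vacuous and $\mathcal E\lesssim\log R$. We have $|e^{it\Delta}f|\lesssim1$, and the values below $R^{-n}$ contribute $O(1)$ to $\|e^{it\Delta}f\|^2_{L^2(w)}$. Summing over the remaining $O(\log R)$ dyadic levels, we obtain
\[
\|e^{it\Delta}f\|^2_{L^2(w)}\lesssim R^{2s-n+\alpha}(\log R)^2 .
\]
Hence $\gamma\le s-(n-\alpha)/2$, and we let $s$ decrease to $s_c(\alpha)$.

\emph{Upper bound.} This is the known direction (see \cite{Le,DZ}), and we include the argument for completeness. By Theorem~\ref{thm:principle}(i) and a dyadic decomposition, it is enough to prove that
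\begin{equation}\label{eq:dyadic}
\|M_1f\|_{L^2(\mu)}\lesssim_\epsilon R^{(n-\alpha)/2+\gamma+\epsilon}\|f\|_2
\end{equation}
for $\mu\in\cM$ and $\widehat f$ supported in $R/8\le|\xi|\le R/2$. Frequencies of size $O(1)$ are handled by the Cauchy--Schwarz inequality.

Translate $\mu$ to $B(0,1)$, dilate by $R$, and linearize the supremum by a Borel choice of times. The image of $R^\alpha\mu$ on the graph of this choice is a measure $\nu$ on $B(0,R)\times[0,R^2]$ with $\nu(B(z,r))\le r^\alpha$. Let $\psi$ be a smooth cutoff, supported in $1/16\le|\xi|\le1$ and equal to one on $1/8\le|\xi|\le1/2$. Then \eqref{eq:dyadic} follows if the operator
\[
T:L^2(\R^n)\to L^2(\nu),\qquad Tf(x,t)=e^{it\Delta}\psi(D)f(x),
\]
has norm $\lesssim_\epsilon R^{\gamma+\epsilon}$.

Let $\nu_j$ and $T_j$ be the restrictions of $\nu$ and $T$ to $jR\le t<(j+1)R$. The space-time Fourier support of $Tf$ is bounded, so $|Tf|^2\lesssim|Tf|^2*\Phi$ for a fixed even, positive, rapidly decaying $\Phi$. The function $\nu_j*\Phi$ is a bounded multiple of an $\alpha$-dimensional weight, and its integral outside a ball of radius $O(R)$ is $O(1)$. Therefore $\|T_j\|\lesssim_\epsilon R^{\gamma+\epsilon}$.

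If $|j-k|$ exceeds a large constant, the kernel of $T_jT_k^*$ is
\[
\int|\psi(\xi)|^2\,e\big((x-y)\cdot\xi+(t-t')|\xi|^2\big)\,d\xi=O\big((R|j-k|)^{-n-2}\big),
\]
because the phase has gradient $\gtrsim R|j-k|$ on $\supp\psi$. Since $\nu$ has mass at most $R^\alpha$, we get $\|T_jT_k^*\|\lesssim|j-k|^{-2}$. Schur's test gives $\|TT^*\|\lesssim_\epsilon R^{2\gamma+2\epsilon}$, as required.
\end{proof}

Theorem~\ref{thm:identity} also converts configurations with no product structure into sets of divergence. We end with an instance that bears on whether $s_*$ is optimal.

\begin{cor}\label{cor:lattice}
Let $n=3$ and $\epsilon>0$. If $\Gamma\subset\R^2$ is the image of $H^{-1}\Z^2$ under a rigid motion, with $H\ge1$, then
\[
\#\{(\xi,\tau)\in\Gamma:\ 0\le\xi\le1/2,\ |\tau-\xi^2|\le H^{-2}\}\lesssim_\epsilon H^{4s_c(2)-2+\epsilon}.
\]
\end{cor}

\begin{proof}
We may assume that $H$ is large. Let $R=H^2$, and let $Z$ be the number of points in question. Their first coordinates $\xi$ are $\gtrsim H^{-1}$-separated. Let $\Sigma$ be the union of the boxes $[\xi,\xi+1/R]\times[0,R^{-1/2}]^2$, and let $\widehat f=\mathbf 1_\Sigma$.

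The dual of the lattice $\Gamma-\Gamma$ is a rotation of $H\Z^2$. Let $X$ be the set of $(x_1,x'',t)$ such that $(x_1,t)$ is within $c$ of this dual lattice, $|(x_1,t)|\le cR$, and $|x''|\le cR^{1/2}$. As in Proposition~\ref{prop:lattice}, at each point of $X$ the phase is constant on $\Sigma$ up to $\Z+O(c)$. So $|e^{it\Delta}f|\gtrsim|\Sigma|$ on $X$. Moreover, $|X\cap B(z,r)|\lesssim r^2$ for all $r\ge1$, while $|X|\simeq R^2$ and $|\Sigma|=ZR^{-2}$. Thus $Z\simeq|\Sigma||X|\lesssim_\epsilon R^{2\gamma(2)+\epsilon/2}$, and $\gamma(2)=s_c(2)-1/2$ by Theorem~\ref{thm:identity}.
\end{proof}

For $n=3$ we have $s_*(2)=5/8$. The equality $s_c(2)=s_*(2)$ would therefore give the bound $H^{1/2+\epsilon}$, uniformly in the position of the lattice. This exponent cannot be lowered, as $\Gamma=H^{-1}\Z^2$ shows when $H$ is a perfect square. We know no proof of that bound, and any failure of it by a power of $H$ would improve $s_*$.

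\end{document}
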